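\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\hd}[1]{\prec^{\mathrm{hd}}_{#1}}
\newcommand{\tl}[1]{\prec^{\mathrm{tl}}_{#1}}

\begin{document}

\title[Optimal constants between $\ell^{1}$ and $\ell^{q}$]{The optimal constant in the majorization description of normed interpolation spaces between $\ell^{1}$ and $\ell^{q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $q\in(1,\infty)$ and let $q'=q/(q-1)$. We consider normed sequence spaces $E\subset\ell^{q}$ which satisfy the following condition, for some constant $C$:

\textit{If $x\in E$ and $y\in\ell^q$ have equal $\ell^{q}$ norms, and
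\[
\sum_{n=1}^{N}(x_{n}^{*})^{q}\le\sum_{n=1}^{N}(y_{n}^{*})^{q}\quad\text{for every }N,
\]
then $y\in E$ and $\|y\|_{E}\le C\|x\|_{E}$.}

Cwikel and Nilsson proved that if such a space has the Fatou property up to a constant $R$, then it is an interpolation space, and indeed a $K$ space, with respect to $(\ell^{1},\ell^{q})$. We determine the best constant in their theorem for all $q$, $C$ and $R$. It equals $2^{1/q}CR$ if $R\le2^{1/q'}$, and $C\bigl(1+(R^{q'}-1)^{1/q'}\bigr)$ otherwise. The Fatou hypothesis cannot be removed. We also find the optimal factor in the corresponding interpolation theorem for $(\ell^{p},\ell^{q})$, in the whole range $0<p<q<\infty$.
\end{abstract}
\maketitle

\section{Acknowledgements}

The problem treated here comes from the paper \cite{CN} of Michael Cwikel and Per Nilsson, which in turn responds to a conjecture of Galina Levitina, Fedor Sukochev and Dmitriy Zanin \cite{LSZ}.

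Several of our tools have earlier sources. Reading a $K$-functional inequality as an alternative between a ``head'' inequality and a ``tail'' inequality is the method of \cite{Cw,AC,CN}. The closest relative of our Theorem \ref{thm:split} is Lemma 4.2 of L\'eonard Cadilhac's paper \cite{Cad}. The functional $L$ used below is Jaak Peetre's \cite{P}, and it is central in Gunnar Sparr's work \cite{S}. Seminorms which vanish on finitely supported sequences are a familiar device in the study of symmetric spaces that are not fully symmetric; cf.~\cite{KS}.

\section{Introduction and some auxiliary results}

For $1<q<\infty$, the interpolation spaces of the couple $(\ell^{1},\ell^{q})$ can be described by the $K$-functional. They can also be described, under a Fatou type hypothesis, by the following simpler property, which was introduced in \cite{CN}. Our purpose is to find exactly how much is lost in passing from the second description to the first.

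Scalars may be real or complex. We write $x^{*}$ for the nonincreasing rearrangement of $x\in c_{0}$, and $q'=q/(q-1)$.

\begin{defn}
A normed sequence space $E$ has \textit{property $S_{q}(C)$} if the conditions $x\in E\cap\ell^q$, $y\in\ell^{q}$, $\|x\|_{q}=\|y\|_{q}$ and
\[
\sum_{n\le N}(x_{n}^{*})^{q}\le\sum_{n\le N}(y_{n}^{*})^{q}\quad\text{for all }N
\]
imply that $y\in E$ and $\|y\|_{E}\le C\|x\|_{E}$.
\end{defn}

\begin{defn}
Let $0<p,q<\infty$. We write
\begin{align*}
y\hd{p}x\quad&\text{if}\quad\sum_{n\le N}(y_{n}^{*})^{p}\le\sum_{n\le N}(x_{n}^{*})^{p}\ \text{ for all }N,\\
y\tl{q}x\quad&\text{if}\quad\sum_{n\ge N}(y_{n}^{*})^{q}\le\sum_{n\ge N}(x_{n}^{*})^{q}<\infty\ \text{ for all }N.
\end{align*}
A quasi-normed space $E\subset\ell^{q}$ is \textit{head $p$-monotone with constant $C$} if $x\in E$ and $y\hd{p}x$ imply $y\in E$ and $\|y\|_{E}\le C\|x\|_{E}$. \textit{Tail $q$-monotonicity with constant $C$} is defined in the same way, using $\tl{q}$.
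\end{defn}

\begin{defn}
Let $0<p<q<\infty$, and let $\mathcal{L}_{1}(\ell^{p},\ell^{q})$ be the set of linear operators on $\ell^{q}$ which have norm at most $1$ on both $\ell^{p}$ and $\ell^{q}$. A quasi-normed space $E\subset\ell^{q}$ is an \textit{interpolation space} with respect to $(\ell^{p},\ell^{q})$ if each of these operators maps $E$ into itself. It is a \textit{$C$-interpolation space} if, in addition, they all have norm at most $C$ on $E$. Put
\[
K(t,x)=\inf\{\|x_{0}\|_{p}+t\|x_{1}\|_{q}:x=x_{0}+x_{1}\}.
\]
We call $E$ a \textit{$C$-$K$ space} if $x\in E$, $y\in\ell^{q}$ and $K(t,y)\le K(t,x)$ for all $t>0$ imply that $y\in E$ and $\|y\|_{E}\le C\|x\|_{E}$.
\end{defn}

Completeness is not required in these definitions. Every $C$-$K$ space is a $C$-interpolation space. We will often use the inequalities
\begin{equation}\label{eq:rearr}
\sum_{n\le N}|u_{n}|\le\sum_{n\le N}u_{n}^{*},\qquad
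\sum_{n\ge N}(u_{n}^{*})^{q}\le\sum_{n\ge N}|u_{n}|^{q}.
\end{equation}

\begin{lem}\label{lem:tail}
A normed space $E\subset\ell^{q}$ has property $S_{q}(C)$ if and only if it is tail $q$-monotone with constant $C$.
\end{lem}
\begin{proof}
When $\|x\|_{q}=\|y\|_{q}$, the inequalities in the definition of $S_{q}(C)$ are equivalent to $y\tl{q}x$. This proves the ``if'' part. Conversely, let $x\in E$ and $0\ne y\tl{q}x$. Multiply one coordinate of $y$ of largest modulus by $\pm\lambda$, choosing $\lambda\ge1$ so that the two resulting sequences $y^{\pm}$ have $\ell^{q}$ norm $\|x\|_{q}$. Then $y^{\pm}\tl{q}x$, so $y^\pm\in E$ and $\|y^{\pm}\|_{E}\le C\|x\|_{E}$. Finally, $y$ is a convex combination of $y^{+}$ and $y^{-}$.
\end{proof}

\begin{lem}\label{lem:modular}
Let $\Phi$ be continuous and nondecreasing on $[0,\infty)$, with $\Phi(0)=0$. Then $\sum\Phi(|y_{n}|)\le\sum\Phi(|x_{n}|)$ in each of the following cases:

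$\mathrm{(a)}$ $\Phi(s^{1/p})$ is convex and $y\hd{p}x$;

$\mathrm{(b)}$ $\Phi(s^{1/q})$ is concave and $y\tl{q}x$.
\end{lem}
\begin{proof}
In case (a), $\Phi$ is a positive mixture of the functions $(s^{p}-\mu)_{+}$, $\mu\ge0$. In case (b), it is a positive mixture of $s^{q}$ and the functions $\min(s^{q},\mu)$. Now use the formulae
\begin{align*}
\sum_{n}(|x_{n}|^{p}-\mu)_{+}&=\sup_{N\ge0}\Bigl(\sum_{n\le N}(x_{n}^{*})^{p}-N\mu\Bigr),\\
\sum_{n}\min(|x_{n}|^{q},\mu)&=\inf_{N\ge0}\Bigl(N\mu+\sum_{n>N}(x_{n}^{*})^{q}\Bigr).\qedhere
\end{align*}
\end{proof}

Let $0<p<q<\infty$. We call $\Phi$ \textit{$(p,q)$-admissible} if $\Phi(s)=\int_{0}^{s}\varphi$, where $\varphi$ is positive and continuous on $(0,\infty)$, $s^{1-p}\varphi(s)$ is nondecreasing and $s^{1-q}\varphi(s)$ is nonincreasing. Then $\Phi(s^{1/p})$ is convex, $\Phi(s^{1/q})$ is concave, and $\Phi(s)\ge\Phi(1)s^{q}$ on $[0,1]$. So Lemma \ref{lem:modular} and standard properties of Orlicz spaces give:

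\begin{fact}\label{fact:orlicz}
If $\Phi$ is $(p,q)$-admissible and $c>0$, then
\[
\|x\|=\inf\Bigl\{\lambda>0:\sum\Phi(|x_{n}|/\lambda)\le c\Bigr\}
\]
defines a quasi-Banach lattice (a Banach lattice if $p\ge1$) which is continuously embedded in $\ell^{q}$ and has the Fatou property. It is head $p$-monotone and tail $q$-monotone, both with constant $1$.
\end{fact}

To avoid the losses involved in Holmstedt's formula for $K$, we use two other functionals. For $t>0$ and $s\ge0$, taking minima over $a,b\ge0$, let
\[
h_{t}(s)=\min_{a+b=s}\Bigl(\frac{a^{p}}{p}+\frac{tb^{q}}{q}\Bigr),\qquad
H_{t}(s)=\min_{a^{p}+b^{p}=s^{p}}\Bigl(\frac{a^{p}}{p}+\frac{tb^{q}}{q}\Bigr).
\]
Both are nondecreasing in $s$, and they coincide when $p=1$. Minimizing in each coordinate gives
\begin{equation}\label{eq:L}
L(t,x):=\inf_{x=x_{0}+x_{1}}\Bigl(\frac{\|x_{0}\|_{p}^{p}}{p}+\frac{t\|x_{1}\|_{q}^{q}}{q}\Bigr)=\sum_{n}h_{t}(|x_{n}|).
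\end{equation}
With $\mu=t^{1/(p-q)}$, the minimum defining $H_{t}(s)$ is attained at $b=\min(s,\mu)$. Hence
\begin{equation}\label{eq:H}
H_{t}(s)=\frac{(s^{p}-\mu^{p})_{+}}{p}+\frac{t\min(s,\mu)^{q}}{q},\qquad H_{t}'(s)=\min(s^{p-1},ts^{q-1}).
\end{equation}
For $x,y\in\ell^{q}$ we write $y\le_{p,q}x$ if $\sum H_{t}(|y_{n}|)\le\sum H_{t}(|x_{n}|)$ for all $t>0$.

\begin{lem}\label{lem:KH}
Let $1\le p<q<\infty$. If $K(t,y)\le K(t,x)$ for all $t>0$, then $2^{1/p-1}y\le_{p,q}x$.
\end{lem}
\begin{proof}
Consider the set of pairs $(a,b)$ for which there is a decomposition $y=y_{0}+y_{1}$ with $\|y_{0}\|_{p}\le a$ and $\|y_{1}\|_{q}\le b$. It is convex and is stable under increasing $a$ or $b$. So its closure consists of those $(a,b)\in[0,\infty)^{2}$ which satisfy $a+tb\ge K(t,y)$ for all $t>0$. This closure therefore contains $(\|x_{0}\|_{p},\|x_{1}\|_{q})$ whenever $x=x_{0}+x_{1}$, and it follows that $L(t,y)\le L(t,x)$.

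Since $2^{1/p-1}(a+b)\le(a^{p}+b^{p})^{1/p}\le a+b$, we have $H_{t}(2^{1/p-1}s)\le h_{t}(s)\le H_{t}(s)$. Now apply \eqref{eq:L}.
\end{proof}

\section{The main results}

We begin with the earlier work. Lorentz and Shimogaki \cite{LS} described the interpolation spaces with the Fatou property for the couples $(L^{p},L^{\infty})$ and $(L^{1},L^{q})$. Their necessary conditions and sufficient conditions differ by a numerical factor, which for the first couple is at most $2^{1-1/p}$. Bergh \cite{B} showed that $2^{1-1/p}$ is optimal in the comparison of the $K$-functional of that couple with head integrals. Sparr \cite{S} and Cwikel \cite{Cw} described the interpolation spaces for $(L^{p},L^{q})$ in terms of the $K$-functional.

The theorem of Cwikel and Nilsson uses the next notion. Here $x^{(N)}$ denotes the sequence $(x_{1},\dots,x_{N},0,0,\dots)$.

\begin{defn}\label{def:wfp}
A normed sequence space $E$ has \textit{property $WFP(R)$} if every sequence $x$ whose truncations $x^{(N)}$ form a bounded subset of $E$ belongs to $E$ and satisfies $\|x\|_{E}\le R\sup_{N}\|x^{(N)}\|_{E}$.
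\end{defn}

By \cite[Theorem 3.3]{CN}, a normed $C$-interpolation space with respect to $(\ell^{1},\ell^{q})$ has property $S_{q}(C)$. Conversely, a normed space $E\subset\ell^{q}$ with properties $S_{q}(C)$ and $WFP(R)$ is a $C'$-$K$ space. The proof there yields
\[
C'=C(q)(C+2)(CR)^{4},
\]
where $C(q)\ge1$ is the constant in Holmstedt's formula.

The qualitative theory has since been completed. Cadilhac \cite{Cad} characterized the quasi-Banach interpolation spaces of $(L^{p},L^{q})$ by head and tail monotonicity. The conjecture of \cite{LSZ} was proved by Cadilhac, Sukochev and Zanin \cite{CSZ}, and again by Astashkin, Cwikel and Nilsson \cite{ACN}: for $q\ge1$, a quasi-Banach sequence space is tail $q$-monotone if and only if it is an interpolation space for $(\ell^{p},\ell^{q})$ for some $p\in(0,q)$. To our knowledge, the optimal constants have not been determined. For $R\ge1$ set
\[
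\Gamma_{q}(R)=\begin{cases}
2^{1/q}R & \text{if }R\le2^{1/q'},\\
1+(R^{q'}-1)^{1/q'} & \text{if }R\ge2^{1/q'}.
\end{cases}
\]

\begin{thm}\label{thm:main}
Let $q\in(1,\infty)$, $C\ge1$ and $R\ge1$. With respect to the couple $(\ell^{1},\ell^{q})$:

$\mathrm{(i)}$ Every normed sequence space $E\subset\ell^{q}$ with properties $S_{q}(C)$ and $WFP(R)$ is a $C\Gamma_{q}(R)$-$K$ space, and therefore a $C\Gamma_{q}(R)$-interpolation space.

$\mathrm{(ii)}$ For each $C'<C\Gamma_{q}(R)$ there is a Banach sequence lattice $E\subset\ell^{q}$ with properties $S_{q}(C)$ and $WFP(R)$ which is not a $C'$-interpolation space, and therefore not a $C'$-$K$ space.

$\mathrm{(iii)}$ There is a symmetric Banach sequence space contained in $\ell^{q}$ which has property $S_{q}(1)$ and is not an interpolation space.
\end{thm}

Part (i) is proved in Section \ref{sec:upper}, and parts (ii) and (iii) in Section \ref{sec:lower}. Our second result covers all finite positive exponents. Set
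\[
\kappa(p,q)=\begin{cases}
2^{1-1/p+1/q} & \text{if }1\le p<q<\infty,\\
2^{1/q} & \text{if }0<p\le1<q<\infty,\\
1 & \text{if }0<p<q\le1.
\end{cases}
\]

\begin{thm}\label{thm:pq}
Let $0<p<q<\infty$. Let $E\subset\ell^{q}$ be a quasi-normed sequence space which is tail $q$-monotone with constant $C_{1}$ and head $p$-monotone with constant $C_{2}$.

$\mathrm{(i)}$ $E$ is a $\kappa(p,q)C_{1}C_{2}$-interpolation space with respect to $(\ell^{p},\ell^{q})$. If $p\ge1$, it is also a $\kappa(p,q)C_{1}C_{2}$-$K$ space.

$\mathrm{(ii)}$ In neither assertion can $\kappa(p,q)$ be replaced by a smaller number, even if $C_{1}=C_{2}=1$ and $E$ is an Orlicz space.
\end{thm}

The proof is in Section \ref{sec:pq}. We add some comments on the scope of these theorems.

$\bullet$ For spaces with the usual Fatou property ($R=1$), the optimal constant is $2^{1/q}C$. The number $2^{1/q}$ is the Lorentz--Shimogaki bound for the dual couple $(\ell^{q'},\ell^{\infty})$. So for linear operators and $R=1$ the upper estimate is what duality suggests. Our proof uses no duality of sequence spaces, and it applies to $K$-functional inequalities and to all $R$.

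$\bullet$ The optimal constant is not proportional to $R$. In fact $\Gamma_{q}(R)-R\to1$ as $R\to\infty$.

$\bullet$ For $p<1$, Theorem \ref{thm:pq} concerns only linear operators. We do not determine the best $K$ space constant in that range.

\begin{rem}
In \cite{CN}, the condition in Definition \ref{def:wfp} is stated for nonnegative $x$, but it is applied to arbitrary $x$ in the proof of Theorem 6.2 there. The two readings agree whenever $x$ and $|x|$ have the same norm. This is so if $C=1$, and for all the examples in this paper. Under the weaker reading, our proof gives $\|y\|_{E}\le C\Gamma_{q}(R)\|x\|_{E}$ for nonnegative $y$. The estimate for arbitrary $y$ then follows with one more factor $C$.
\end{rem}

\section{A $K$-functional inequality splits into head and tail inequalities}

All our upper estimates for $q>1$ come from the following theorem.

\begin{thm}\label{thm:split}
Let $q\in(1,\infty)$, let $x,y\in\ell^{q}$ satisfy $y\le_{1,q}x$, and let $\theta\in[0,1]$. Then there are $y',y'',u\in\ell^{q}$ such that $y=y'+y''$ and
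\[
y'\hd{1}u,\qquad u\tl{q}(1+\theta^{q})^{1/q}x,\qquad y''\tl{q}(1-\theta)x.
\]
In particular, taking $\theta=1$, we have $y\hd{1}u\tl{q}2^{1/q}x$ for some $u$.
\end{thm}

\noindent\textit{Proof.} There is a bijection $\pi$ from the support of $y$ onto the support of $y^{*}$ with $|y_{n}|=y_{\pi(n)}^{*}$. Suppose that $0\le f\le y^{*}$, and set $y_{n}'=y_{n}f_{\pi(n)}/y_{\pi(n)}^{*}$ on the support of $y$ and $y'_n=0$ elsewhere. Then $y'$ and $y-y'$ have the same rearrangements as $f$ and $y^{*}-f$. So we may assume that $x=x^{*}$ and $y=y^{*}$, provided that we obtain $0\le y'\le y$.

For $\mu>0$ define the continuous functions
\begin{align*}
I(\mu)&=\sum_{n}\bigl[(y_{n}-\mu)_{+}-(x_{n}-\mu)_{+}\bigr],\\
J(\mu)&=\sum_{n}\bigl[\min(y_{n},\mu)^{q}-\min(x_{n},\mu)^{q}\bigr].
\end{align*}
By \eqref{eq:H}, our hypothesis says that $I(\mu)+\mu^{1-q}J(\mu)/q\le0$. We only need the consequence
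\begin{equation}\label{eq:alt}
I(\mu)>0\quad\Longrightarrow\quad J(\mu)\le0.
\end{equation}

Let $P=\{n:y_{n}>x_{n}\}$. We have
\[
I(\mu)=\int_{\mu}^{\infty}\bigl(\#\{k:y_{k}>s\}-\#\{k:x_{k}>s\}\bigr)\,ds.
\]
If $n\in P$ and $s\in(x_{n},y_{n})$, the integrand is at least $n-(n-1)=1$. So $I$ is strictly decreasing on $(x_{n},y_{n})$, and there is $v_{n}\in[x_{n},y_{n}]$ such that
\begin{equation}\label{eq:v}
I>0\text{ on }(x_{n},v_{n}),\qquad I<0\text{ on }(v_{n},y_{n}).
\end{equation}
For $n\notin P$ let $v_{n}=y_{n}$. For every $n$ define
\[
m_{n}=\min(x_{n},y_{n}),\qquad a_{n}=y_{n}-v_{n},\qquad r_{n}=(v_{n}^{q}-m_{n}^{q})^{1/q}.
\]
Note that $a_{n}=r_{n}=0$ for $n\notin P$. We now prove four claims.

\begin{claim}\label{cl:v}
The sequence $v$ is nonincreasing.
\end{claim}
Suppose that $n<k$ and $v_{n}<v_{k}$. Then $v_{n}<y_{k}\le y_{n}$, so $n\in P$. Hence $x_{k}\le x_{n}\le v_{n}<v_{k}\le y_{k}$, so $k\in P$. The nonempty interval $(v_{n},v_{k})$ now lies in both $(v_{n},y_{n})$ and $(x_{k},v_{k})$. This contradicts \eqref{eq:v}.

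\begin{claim}\label{cl:head}
$\sum_{n\le N}a_{n}\le\sum_{n\le N}(x_{n}-y_{n})_{+}$ for every $N$.
\end{claim}
By decreasing $N$, we may assume that $a_{N}>0$. Let $\mu\in(v_{N},y_{N})$, so that $I(\mu)<0$. The terms of $I(\mu)$ with $n>N$ are nonnegative, because $x_{n}\le x_{N}<\mu$. Those with $n\le N$ equal $y_{n}-\max(x_{n},\mu)$. Letting $\mu$ decrease to $v_{N}$, we get
\[
\sum_{n\le N}\bigl(y_{n}-\max(x_{n},v_{N})\bigr)\le0.
\]
For $n\in P$ the $n$th term is at least $a_{n}$, by Claim \ref{cl:v}. For $n\notin P$ it equals $-(x_{n}-y_{n})$. This proves the claim.

\begin{claim}\label{cl:tail}
$\sum_{n\ge N}r_{n}^{q}\le\sum_{n\ge N}x_{n}^{q}$ for every $N$.
\end{claim}
By increasing $N$, we may assume that $r_{N}>0$, so that $x_{N}<v_{N}$. By \eqref{eq:alt}, \eqref{eq:v} and continuity, $J(v_{N})\le0$. The terms of $J(v_{N})$ with $n<N$ are nonnegative, because $y_{n}\ge v_{N}$. Those with $n\ge N$ equal $\min(y_{n},v_{N})^{q}-x_{n}^{q}$, which is at least $v_{n}^{q}-x_{n}^{q}$ by Claim \ref{cl:v}. The last quantity is $r_{n}^{q}$ for $n\in P$ and $-(x_{n}^{q}-y_{n}^{q})$ for $n\notin P$. Thus $\sum_{n\ge N}r_{n}^{q}\le\sum_{n\ge N}(x_{n}^{q}-y_{n}^{q})_{+}$, which suffices.

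\medskip
Now define
\[
g_{n}=(m_{n}^{q}+\theta^{q}r_{n}^{q})^{1/q},\qquad y_{n}'=a_{n}+g_{n},\qquad u_{n}=(x_{n}^{q}+\theta^{q}r_{n}^{q})^{1/q}.
\]
Since $m_{n}\le g_{n}\le v_{n}$, we have $m_{n}\le y_{n}'\le y_{n}$.

\begin{claim}\label{cl:mono}
The sequence $y'$ is nonincreasing.
\end{claim}
The sequence $g$ is nonincreasing, because $g_{n}^{q}=(1-\theta^{q})m_{n}^{q}+\theta^{q}v_{n}^{q}$. So $y_{n+1}'\le y_{n}'$ if $a_{n+1}=0$. If $r_{n}=0$, then $y_{n}'=y_{n}\ge y_{n+1}'$.

In the remaining case the intervals $(x_{n},v_{n})$ and $(v_{n+1},y_{n+1})$ are nonempty, and by \eqref{eq:v} they are disjoint. If $y_{n+1}\le x_{n}$, then $y_{n+1}'\le x_{n}=m_{n}\le y_{n}'$. Otherwise $v_{n}\le v_{n+1}$. Then $a_{n+1}\le a_{n}$, and again $y_{n+1}'\le y_{n}'$. This proves the claim.

\medskip
For every $n$ we have $(x_{n}-y_{n})_{+}+g_{n}=u_{n}$, as one sees by treating $n\in P$ and $n\notin P$ separately. So Claim \ref{cl:head} gives $\sum_{n\le N}y_{n}'\le\sum_{n\le N}u_{n}$. By Claim \ref{cl:mono} and \eqref{eq:rearr}, $y'\hd{1}u$. Next, Claim \ref{cl:tail} and \eqref{eq:rearr} give $u\tl{q}(1+\theta^{q})^{1/q}x$. Finally, by Minkowski's inequality in $\mathbb{R}^{2}$, the sequence $y''=y-y'$ satisfies
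\[
0\le y_{n}''=(m_{n}^{q}+r_{n}^{q})^{1/q}-(m_{n}^{q}+\theta^{q}r_{n}^{q})^{1/q}\le(1-\theta)r_{n}.
\]
So Claim \ref{cl:tail} and \eqref{eq:rearr} also give $y''\tl{q}(1-\theta)x$. \qed

\section{Spaces with property $S_{q}(C)$ are $C\Gamma_{q}(R)$-$K$ spaces}\label{sec:upper}

In this section $E\subset\ell^{q}$ is a normed space with properties $S_{q}(C)$ and $WFP(R)$. The next lemma adapts the argument of \cite[Theorem 6.2]{CN} so that the constant $C$ is used only once.

\begin{lem}\label{lem:hull}
If $x\in E$ and $w\hd{1}u\tl{q}x$, then $w\in E$ and $\|w\|_{E}\le CR\|x\|_{E}$.
\end{lem}
\begin{proof}
Fix $N$. Let $U$ be the compact set of all sequences
\[
(\varepsilon_{1}u_{\sigma(1)}^{*},\dots,\varepsilon_{N}u_{\sigma(N)}^{*},0,0,\dots),
\]
where $|\varepsilon_{i}|=1$ and $\sigma$ is a permutation of $\{1,\dots,N\}$. For each $z$ supported in $\{1,\dots,N\}$, summation by parts gives
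\[
\operatorname{Re}\sum w_{n}z_{n}\le\sum w_{n}^{*}z_{n}^{*}\le\sum u_{n}^{*}z_{n}^{*}=\max_{\zeta\in U}\operatorname{Re}\sum\zeta_{n}z_{n}.
\]
So $w^{(N)}$ is a convex combination of elements of $U$. Each $\zeta\in U$ satisfies $\zeta\tl{q}x$. Thus Lemma \ref{lem:tail} yields $w^{(N)}\in E$ and $\|w^{(N)}\|_{E}\le C\|x\|_{E}$. Now apply $WFP(R)$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:main}(i).} Suppose that $x\in E$, $y\in\ell^q$ and $K(t,y)\le K(t,x)$ for all $t>0$. By Lemma \ref{lem:KH}, $y\le_{1,q}x$. Write $y=y'+y''$ as in Theorem \ref{thm:split}. Applying Lemma \ref{lem:hull} to $y'$ and Lemma \ref{lem:tail} to $y''$, we obtain $y\in E$ and
\[
\|y\|_{E}\le C\bigl(R(1+\theta^{q})^{1/q}+1-\theta\bigr)\|x\|_{E}.
\]
If $R\le2^{1/q'}$, take $\theta=1$. Otherwise take $\theta=(R^{q'}-1)^{-1/q}$, for which $R(1+\theta^{q})^{1/q}=\theta R^{q'}$. In both cases the expression in parentheses equals $\Gamma_{q}(R)$. \qed

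\section{The constant $C\Gamma_{q}(R)$ cannot be reduced}\label{sec:lower}

Here we prove parts (ii) and (iii) of Theorem \ref{thm:main}. The functionals $K$ and $h_{t}$ refer to $p=1$. The idea is that one flat block can be mapped simultaneously to a tall narrow block with the same $\ell^{q}$ norm and to a low wide block with the same $\ell^{1}$ norm. We build a norm which gives these two images the weights $\alpha$ and $\beta$, where
\[
(\alpha,\beta)=\begin{cases}
(2^{-1/q'}R,\;2^{-1/q'}R) & \text{if }R\le2^{1/q'},\\
(1,\;(R^{q'}-1)^{1/q'}) & \text{otherwise.}
\end{cases}
\]
In both cases
\[
0<\alpha\le1,\qquad0<\beta\le R,\qquad\alpha^{q'}+\beta^{q'}=R^{q'},\qquad\alpha+\beta=\Gamma_{q}(R).
\]
Fix $\varepsilon>0$ and an integer $k_{0}\ge2$ with $k_{0}^{-1/q'}\le\varepsilon$. The indices $k$ and $l$ will range over the integers not less than $k_{0}$.

\medskip\noindent\textit{Step 1: A sequence of Orlicz norms.} Let $G_{k}=h_{t}$ with $t=k^{2(q-1)}$, so that $G_{k}'(s)=\min(1,k^{2}s)^{q-1}$ by \eqref{eq:H}. Define
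\[
\Psi_{k}(s)=\int_{0}^{s}\max\bigl\{\beta G_{k}'(\sigma),\,R\min(\sigma,k^{2})^{q-1}\bigr\}\,d\sigma.
\]
This function is $(1,q)$-admissible, and $\Psi_{k}(s)\le D_{k}\min(s,s^{q})$ with $D_{k}=Rk^{2(q-1)}$. Also
\[
\Psi_{k}(1)\le\int_{0}^{1}\max(\beta,R\sigma^{q-1})\,d\sigma=\frac{R}{q}+\frac{\beta^{q'}R^{1-q'}}{q'}=:c.
\]
Fix $\rho\in(1,q)$. Let $n_{k}$ be a multiple of $k$, to be chosen shortly, and put $\gamma_{k}=n_{k}^{-1/\rho}$. Define
\[
F_{k}(v)=\inf\Bigl\{\lambda>0:\sum_{i}\Psi_{k}\Bigl(\frac{|v_{i}|}{\lambda\gamma_{k}}\Bigr)\le cn_{k}\Bigr\}.
\]
Fact \ref{fact:orlicz} applies to $F_{k}$. The bound on $\Psi_{k}$ shows that $F_{k}$ is equivalent to the $\ell^{q}$ norm and that
\begin{equation}\label{eq:Fl1}
F_{k}(v)\le c^{-1}D_{k}n_{k}^{1/\rho-1}\|v\|_{1}.
\end{equation}

\medskip\noindent\textit{Step 2: Two sequences and an operator.} Take pairwise disjoint sets $X_{k},Y_{k},Z_{k}\subset\mathbb{N}$ having $n_{k}$, $n_{k}/k$ and $kn_{k}$ elements respectively. Let $\xi_{k}=\gamma_{k}\chi_{X_{k}}$, so that $F_{k}(\xi_{k})\le1$. As $n_{k}\to\infty$, both $\|\xi_{k}\|_{q}=n_{k}^{1/q-1/\rho}$ and the coefficient in \eqref{eq:Fl1} tend to $0$. So we can choose the $n_{k}$ inductively so that $\|\xi_{k}\|_{q}\le2^{-k}$ and $F_{k}(\xi_{l})\le\varepsilon2^{-k-l}$ whenever $k\ne l$. Then $x=\sum_{k}\xi_{k}$ is in $\ell^{q}$, and
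\begin{equation}\label{eq:Fx}
F_{k}(x-\xi_{k})\le\varepsilon2^{-k},\qquad F_{k}(x)\le1+\varepsilon.
\end{equation}
Define
\[
Tv=\sum_{k}\Bigl(\frac{1}{n_{k}}\sum_{i\in X_{k}}v_{i}\Bigr)\bigl(k^{1/q}\chi_{Y_{k}}+k^{-1}\chi_{Z_{k}}\bigr),\qquad y=Tx.
\]
On $\ell^{r}$ the $k$th summand has norm at most $k^{1/q-1/r}+k^{1/r-1}$, which equals $1+k^{-1/q'}$ for $r=1$ and for $r=q$. The sum is direct, so $T/(1+\varepsilon)\in\mathcal{L}_{1}(\ell^{1},\ell^{q})$.

\medskip\noindent\textit{Step 3: A seminorm at infinity.} For $\tau>0$ and $v\in\ell^{q}$ let
\begin{align*}
A_{k,\tau}(v)&=n_{k}^{-1/q}\bigl\|\min(|v|/\gamma_{k},\,\tau k)\bigr\|_{q},\\
B_{k,\tau}(v)&=n_{k}^{-1}K\bigl((kn_{k})^{1/q'},\,\min(|v|/\gamma_{k},\,\tau/k)\bigr),
\end{align*}
and let $\Lambda_{k,\tau}=\alpha A_{k,\tau}+\beta B_{k,\tau}$. These three functionals are subadditive. Each of them satisfies a scaling rule of the form $\Lambda_{k,\tau}(\lambda v)=|\lambda|\Lambda_{k,\tau/|\lambda|}(v)$ for $\lambda\neq0$.

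Young's inequality, in the form $tb=\inf_{s>0}(sb^{q}/q+t^{q'}s^{1-q'}/q')$, and \eqref{eq:L} give
\begin{equation}\label{eq:KL}
K(t,w)=\inf_{s>0}\Bigl(\sum_{i}h_{s}(|w_{i}|)+\frac{t^{q'}s^{1-q'}}{q'}\Bigr).
\end{equation}
For every $\mu>0$, the functions $\min(\sigma,\mu)^{q}$ and $h_{s}(\min(\sigma,\mu))$ are nondecreasing concave functions of $\sigma^{q}$. So, by Lemma \ref{lem:modular}(b), $A_{k,\tau}$ and $B_{k,\tau}$ are monotone with respect to $\tl{q}$.

\begin{claim}\label{cl:dom}
For every $\tau>0$ and every sequence of elements $w_{k}\in\ell^{q}$,
\[
\limsup_{k}\Lambda_{k,\tau}(w_{k})\le R\limsup_{k}F_{k}(w_{k}).
\]
\end{claim}
By the scaling rule it suffices to show, for each fixed $\tau$, that $\Lambda_{k,\tau}(v)\le R+o(1)$ as $k\to\infty$, uniformly over all $v$ with $F_{k}(v)\le1$. Let $k\ge\tau$ and put $\delta_{k}=(R/\beta)\max(\tau/k,k^{-2})^{q-1}$. For $0<\sigma<\tau/k$ we have $R\sigma^{q-1}\le\delta_{k}\beta G_{k}'(\sigma)$. For $\sigma<\tau k$ we have $R\sigma^{q-1}\le\Psi_{k}'(\sigma)$. Comparing derivatives, we find that
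\[
\frac{R}{q}\min(s,\tau k)^{q}+\beta G_{k}\bigl(\min(s,\tau/k)\bigr)\le(1+\delta_{k})\Psi_{k}(s)\quad\text{for all }s\ge0.
\]
Taking $s=k^{2(q-1)}$ in \eqref{eq:KL} gives
\[
B_{k,\tau}(v)\le\frac{1}{n_{k}}\sum_{i}G_{k}\bigl(\min(|v_{i}|/\gamma_{k},\tau/k)\bigr)+\frac{1}{k}.
\]
Also $\alpha A_{k,\tau}(v)\le RA_{k,\tau}(v)^{q}/q+\alpha^{q'}R^{1-q'}/q'$. So, if $F_{k}(v)\le1$, then
\[
\Lambda_{k,\tau}(v)\le\frac{\alpha^{q'}R^{1-q'}}{q'}+(1+\delta_{k})c+\frac{\beta}{k}=R+\delta_{k}c+\frac{\beta}{k}.
\]
This proves the claim.

\medskip
Let $F=\sup_{k}F_{k}$ and $E=\{v\in\ell^{q}:F(v)<\infty\}$. With the norm $F$, this is a Banach lattice with the Fatou property, and it is tail $q$-monotone with constant $1$. On $E$ define
\[
\Lambda(v)=\sup_{\tau>0}\limsup_{k}\Lambda_{k,\tau}(v).
\]
This is a seminorm which is monotone with respect to $\tl{q}$, and $\Lambda\le RF$ by Claim \ref{cl:dom}.

We have $A_{k,\tau}(\xi_{k})\le1$ and $B_{k,\tau}(\xi_{k})\le\tau/k$. By \eqref{eq:Fx} and Claim \ref{cl:dom}, $\Lambda_{k,\tau}(x-\xi_{k})\to0$. Therefore
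\begin{equation}\label{eq:Lx}
\Lambda(x)\le\alpha\le1,\qquad\lim_{k}B_{k,\tau}(x)=0\ \text{ for every }\tau.
\end{equation}
On the other hand, $y/\gamma_{k}$ equals $k^{1/q}$ on $Y_{k}$ and $1/k$ on $Z_{k}$. H\"older's inequality gives $K((kn_{k})^{1/q'},w)\ge\sum_{i\in Z_{k}}|w_{i}|$. Hence
\begin{equation}\label{eq:Ly}
A_{k,1}(y)\ge1,\qquad B_{k,1}(y)\ge1\quad\text{for every }k.
\end{equation}

\medskip\noindent\textit{Step 4: Proof of part (ii).} Let $\Pi$ be multiplication by the characteristic function of $\bigcup_{k}(Y_{k}\cup Z_{k})$. Define lattice norms on $E$, both equivalent to $F$, by
\[
\|v\|_{\circ}=\max\{F(v),\Lambda(v)\},\qquad\|v\|_{E}=\max\{\|v\|_{\circ},\,C\|\Pi v\|_{\circ}\}.
\]
The first is monotone with respect to $\tl{q}$, and $\|v\|_{\circ}\le\|v\|_{E}\le C\|v\|_{\circ}$. So $E$ has property $S_{q}(C)$. The norm $F_{E}(v)=\max\{F(v),CF(\Pi v)\}$ has the Fatou property and satisfies $F_{E}(v)\le\|v\|_{E}\le RF_{E}(v)$. So $E$ has property $WFP(R)$.

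By part (i), $y\in E$. Since $\Pi x=0$ and $\Pi y=y$, the estimates \eqref{eq:Fx}, \eqref{eq:Lx} and \eqref{eq:Ly} give
\[
\|x\|_{E}\le1+\varepsilon,\qquad\|Tx\|_{E}\ge C(\alpha+\beta)=C\Gamma_{q}(R).
\]
Thus $E$ is not a $C'$-interpolation space for any $C'<C\Gamma_{q}(R)/(1+\varepsilon)^{2}$. As $\varepsilon$ is arbitrary, part (ii) follows.

\medskip\noindent\textit{Step 5: Proof of part (iii).} The seminorm $v\mapsto\sup_{\tau}\limsup_{k}B_{k,\tau}(v)$ on $E$ is monotone with respect to $\tl{q}$ and is at most $(R/\beta)F$. So its kernel, with the norm $F$, is a symmetric Banach space with property $S_{q}(1)$. By \eqref{eq:Lx} and \eqref{eq:Ly}, this space contains $x$ but not $Tx$. \qed

\section{The optimal factor for the couple $(\ell^{p},\ell^{q})$ is $\kappa(p,q)$}\label{sec:pq}

\noindent\textit{Proof of Theorem \ref{thm:pq}(i).} By \eqref{eq:H}, the relation $y\le_{p,q}x$ is equivalent to $|y|^{p}\le_{1,q/p}|x|^{p}$. Apply Theorem \ref{thm:split} with $\theta=1$ and with $q/p$ in place of $q$, and then take $p$th roots. This shows that
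\begin{equation}\label{eq:factor}
y\le_{p,q}x\quad\Longrightarrow\quad y\hd{p}u\tl{q}2^{1/q}x\ \text{ for some }u.
\end{equation}
So $x\in E$ and $y\le_{p,q}x$ imply that $y\in E$ and $\|y\|_{E}\le2^{1/q}C_{1}C_{2}\|x\|_{E}$.

For $p\ge1$, the result now follows from Lemma \ref{lem:KH}. For $p<1<q$, it follows from Lemma \ref{lem:small} in the appendix, which states that $Tx\le_{p,q}x$ for all $T\in\mathcal{L}_{1}(\ell^{p},\ell^{q})$.

Finally let $q\le1$, $x\in E$ and $T\in\mathcal{L}_{1}(\ell^{p},\ell^{q})$. The operator $T$ is given by a matrix with $\sum_{j}|T_{jk}|^{p}\le1$ for each $k$. Enumerate the numbers $w_{jk}=|T_{jk}x_{k}|$ as a sequence $w\in\ell^{q}$. Any $N$ of them lie in at most $N$ columns, so $w\hd{p}x$. Given $N$, discard the rows which contain the $N-1$ largest entries of $w$. For each remaining row $j$ we have $|(Tx)_{j}|^{q}\le\sum_{k}w_{jk}^{q}$. Summing over these rows shows that $Tx\tl{q}w$. Hence $Tx\in E$ and $\|Tx\|_{E}\le C_{1}C_{2}\|x\|_{E}$. \qed

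\medskip\noindent\textit{Proof of Theorem \ref{thm:pq}(ii).} For $q\le1$, take $E=\ell^{q}$ and the identity operator.

For $q>1$, fix $\lambda\in(0,\kappa(p,q))$. We shall find a $(p,q)$-admissible $\Phi$, a finitely supported $x$, and an operator $T$ whose norms on $\ell^{p}$ and $\ell^{q}$ are at most $1+\varepsilon$, with $\varepsilon>0$ as small as we please, such that
\begin{equation}\label{eq:goal}
\sum\Phi(|(Tx)_{n}|/\lambda)>\sum\Phi(|x_{n}|).
\end{equation}
This suffices. Indeed, in the space of Fact \ref{fact:orlicz} with $c=\sum\Phi(|x_{n}|)$ we then have $\|x\|=1$ and $\|Tx\|\ge\lambda$.

\smallskip\noindent\textit{The case $p\le1<q$.} Let $\Phi'(s)=\max(s^{p-1},s^{q-1})$ and $x=2^{1/q}\chi_{\{1,\dots,N\}}$. Let the nonzero coordinates of $Tv$ be the number $N^{-1/q'}\sum_{i\le N}v_{i}$, together with $N$ copies of $N^{-1/p}v_{i}$ for each $i\le N$. Then
\[
\|Tv\|_{p}^{p}\le(1+N^{-p/q'})\|v\|_{p}^{p},\qquad\|Tv\|_{q}^{q}\le(1+N^{1-q/p})\|v\|_{q}^{q},
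\]
and both factors tend to $1$ as $N\to\infty$. We have $\sum\Phi(x_{n})=N(1/p+1/q)$, whereas
\[
\sum\Phi\bigl(2^{-1/q}(Tx)_{n}\bigr)=\Phi(N^{1/q})+N^{2}\Phi(N^{-1/p})=N\Bigl(\frac1p+\frac1q\Bigr)+\frac1p-\frac1q.
\]
This gives \eqref{eq:goal}.

\smallskip\noindent\textit{The case $1<p<q$.} Let $N\ge2$ be an integer. For $k\in\mathbb{Z}$, put $e_{k}=p$ if $k$ is even and $e_{k}=q$ if $k$ is odd. Define $s_{k}$ by $s_{0}=1$ and $s_{k+1}=N^{-1/e_{k}}s_{k}$. Let $\Phi(s)=\int_{0}^{s}\varphi$, where
\[
s\varphi(s)=N^{-k}(s/s_{k})^{e_{k}}\quad\text{for }s_{k+1}\le s\le s_{k}.
\]
Then $\varphi$ is continuous and $\Phi$ is $(p,q)$-admissible. The integral of $\varphi$ over $[s_{k+1},s_{k}]$ is $N^{-k}(1-1/N)/e_{k}$. So, for fixed $k$ and $\tau\ge1$,
\begin{equation}\label{eq:lim}
\lim_{N\to\infty}N^{k}\Phi(\tau s_{k})=\frac{1}{e_{k}}+\frac{\tau^{e_{k-1}}-1}{e_{k-1}}.
\end{equation}

Take pairwise disjoint sets $I_{0},\dots,I_{2M}\subset\mathbb{N}$ with $\#I_{k}=N^{k}$, and let $\bar v_{k}$ denote the mean of $v$ over $I_{k}$. Define
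\[
Tv=\sum_{j=0}^{M-1}\bigl(N^{-1/p}\bar v_{2j}+N^{1/q}\bar v_{2j+2}\bigr)\chi_{I_{2j+1}},\qquad x=2^{1/q}\sum_{j=0}^{M}s_{2j}\chi_{I_{2j}}.
\]
For $r\ge1$, the norm of $T$ on $\ell^{r}$ is at most $N^{1/r-1/p}+N^{1/q-1/r}$. For $r=p$ and for $r=q$ this equals $1+N^{1/q-1/p}$. Moreover,
\[
\frac{Tx}{\lambda}=\tau\sum_{j=0}^{M-1}s_{2j+1}\chi_{I_{2j+1}},\qquad\text{where }\tau=\frac{2^{1+1/q}}{\lambda}>2^{1/p}.
\]
By \eqref{eq:lim}, as $N\to\infty$ the left and right sides of \eqref{eq:goal} tend respectively to
\[
M\Bigl(\frac1q+\frac{\tau^{p}-1}{p}\Bigr)\qquad\text{and}\qquad(M+1)\Bigl(\frac1p+\frac1q\Bigr).
\]
Since $\tau^{p}>2$, we obtain \eqref{eq:goal} by choosing first $M$ and then $N$ sufficiently large. \qed

\section{Appendix: The functionals $H_{t}$ when $p<1<q$}

For $p<1$, comparing $h_{t}$ with $H_{t}$ pointwise would cost a constant factor. The following maximum argument avoids this loss.

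\begin{lem}\label{lem:small}
If $0<p<1<q<\infty$ and $T\in\mathcal{L}_{1}(\ell^{p},\ell^{q})$, then $Tx\le_{p,q}x$ for every $x\in\ell^{q}$.
\end{lem}
\begin{proof}
We first describe $h=h_{1}$. For $s>0$, the number $h(s)$ is the minimum over $\eta\in[0,1]$ of
\[
f_{s}(\eta)=\frac{s^{p}(1-\eta)^{p}}{p}+\frac{s^{q}\eta^{q}}{q}.
\]
Put $\xi=s^{p-q}$ and $\omega=\eta^{q-1}$. On $(0,1)$ the derivative $f_{s}'(\eta)$ has the sign of $\psi(\omega)-\xi$, where $\psi(\omega)=\omega(1-\eta)^{1-p}$. We have $\psi(0)=\psi(1)=0$, and
\[
\psi'(\omega)=(1-\eta)^{1-p}-\frac{1-p}{q-1}\,\eta(1-\eta)^{-p}
\]
is strictly decreasing, with $\psi'(0)=1$. Let $\xi_{*}=\max\psi$. For $0<\xi<\xi_{*}$, let $\omega(\xi)$ be the smaller root of $\psi(\omega)=\xi$. Then $\omega(\xi)$ is smooth, increasing and convex, with $\omega(0+)=0$ and $\omega'(0+)=1$.

If $\xi\ge\xi_{*}$, then $f_{s}$ is strictly decreasing and $h(s)=s^{q}/q$. If $\xi<\xi_{*}$, then $f_{s}$ has exactly two local minima, one at $\eta=1$ and one at $\eta^{q-1}=\omega(\xi)$. Let $m(s)$ be the value at the second. Differentiating with respect to $s$ at this critical point gives $m'(s)=\omega(\xi)s^{q-1}<s^{q-1}$. So $s^{q}/q-m(s)$ is strictly increasing. It is negative when $\xi$ is close to $\xi_{*}$. It is positive for large $s$, since $m(s)\le s^{p}/p$. Hence there is $\xi_{0}\in(0,\xi_{*})$ such that
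\[
h'(s)=s^{q-1}\ \text{ if }\xi>\xi_{0},\qquad h'(s)=\omega(\xi)s^{q-1}\ \text{ if }\xi<\xi_{0}.
\]
For $c>0$ let $Q_{c}(s)=\min(s,c^{1/(p-q)})^{q}/q$. Comparing derivatives with respect to $s$, we obtain
\begin{equation}\label{eq:rep}
\begin{aligned}
h(s)&=\int_{0}^{\xi_{0}}Q_{c}(s)\,\omega'(c)\,dc+\bigl(1-\omega(\xi_{0})\bigr)Q_{\xi_{0}}(s),\\
H_{t}(s)&=\int_{0}^{t}Q_{c}(s)\,dc.
\end{aligned}
\end{equation}

Now let $y=Tx$, and define
\[
j(c)=\sum_{n}\bigl[Q_{c}(|y_{n}|)-Q_{c}(|x_{n}|)\bigr],\qquad W(t)=\int_{0}^{t}j(c)\,dc.
\]
The function $j$ is bounded and continuous on $(0,\infty)$. By \eqref{eq:rep}, we must show that $W\le0$.

Suppose that $W(t_{1})>0$, and let $t_{0}>0$ be a point where $W$ attains its maximum over $[0,t_{1}]$. Multiplying $x$ by $\lambda>0$ replaces $j(c)$ by $\lambda^{q}j(\lambda^{q-p}c)$. So we may assume that $t_{0}=\xi_{0}$. Then $W(\xi_{0})>0$, $W\le W(\xi_{0})$ on $[0,\xi_{0}]$, and $j(\xi_{0})\ge0$. By \eqref{eq:L}, \eqref{eq:rep} and integration by parts,
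\begin{align*}
L(1,y)-L(1,x)&=W(\xi_{0})+\int_{0}^{\xi_{0}}\bigl(W(\xi_{0})-W(c)\bigr)\,d\omega'(c)\\
&\qquad+\bigl(1-\omega(\xi_{0})\bigr)j(\xi_{0})>0.
\end{align*}
But $L(1,Tx)\le L(1,x)$, because $T$ is linear and contracts both $\ell^{p}$ and $\ell^{q}$. This contradiction completes the proof.
\end{proof}

\end{document}
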